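\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\VaR}{\operatorname{VaR}}
\newcommand{\bPhi}{\overline{\Phi}}

\title{Exact Worst-Case Critical Values for Fisher's Method and\\
Power Means of Correlated Gaussian $p$-Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fisher's method and its relatives combine many tests through a power mean of
their $p$-values. When the dependence among the tests is unknown, the mean of
order $r>-1$ is made valid by multiplying it by $(1+r)^{1/r}$, a factor that
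equals $e$ for Fisher's method and cannot be lowered in general. Test
statistics are often jointly normal, however, and only their correlations are
unknown. We determine the correction needed in this model. For every $r>-1$,
the uncorrected power mean has worst-case size exactly $\alpha$ at all levels
$\alpha$ below a threshold that depends on $r$ alone. This holds for any number
of tests, any weights and any correlation matrix, and for both one-sided and
two-sided tests. For $r\le-1$ it fails at every level. For Fisher's method the
result covers all $\alpha\le0.19$. The one-sided proof constructs a moment
inequality that is orthogonal to the unknown slope of a convex quantile
function. The two-sided proof combines the $S$-inequality with a quantitative
form of Jensen's inequality. As a consequence, value-at-risk is subadditive
under every Gaussian copula for log-concave, lognormal and finite-mean Pareto
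margins, at explicit levels that do not depend on the dimension.
\end{abstract}

\noindent\textbf{Keywords:} combination of $p$-values, Fisher's method,
Gaussian copula, least favorable correlation, simultaneous inference

\section{Introduction}
\label{sec:intro}

Merging several $p$-values into one is a basic step in meta-analysis, in
genetic association studies and in closed testing. Given $p$-values
$p_1,\dots,p_m$ and positive weights $w_1,\dots,w_m$ that sum to one, many of
the rules in use are based on the power mean
\begin{equation}
\label{eq:mean}
M_r=\Big(\sum_{i=1}^m w_ip_i^{\,r}\Big)^{1/r}\quad(r\neq0),
\qquad
M_0=\prod_{i=1}^m p_i^{\,w_i}.
\end{equation}
With equal weights, $M_0$ is a monotone function of the statistic
$-2\sum_i\log p_i$ of \citet{Fisher1932}. The case $r=-1$ is the harmonic mean
of \citet{Wilson2019}. The mean is nondecreasing in $r$, and a smaller $r$ gives
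more influence to the smallest $p$-values.

The null distribution of $M_r$ depends on the joint law of the $p$-values, which
is seldom known. \citet{VovkWang2020} showed that $(1+r)^{1/r}M_r$ is a valid
$p$-value under arbitrary dependence when $r>-1$, and that no smaller constant
works for all $m$. For $r=0$ the constant is read as $e$.

Arbitrary dependence is often more than one needs to guard against. When the
tests come from overlapping samples, from several endpoints of one trial or
from coefficients of one regression, a standard model is that the statistics
are jointly normal with an unknown correlation matrix $R$. The relevant
quantity is then the worst-case size
\begin{equation}
\label{eq:size}
s_r(\alpha)=\sup_{m,\,w,\,R}\ \PP(M_r\le\alpha).
\end{equation}
Identical statistics show that $s_r(\alpha)\ge\alpha$, while the bound for
arbitrary dependence gives $s_r(\alpha)\le(1+r)^{1/r}\alpha$. To our knowledge,
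the value of $s_r(\alpha)$ in this range has not been determined, even for
Fisher's method. In this paper we show that, for small $\alpha$, the lower bound
is the exact answer.

\subsection{Main Contribution}

Our main result is that $s_r(\alpha)=\alpha$ for all sufficiently small $\alpha$
if and only if $r>-1$. The identity has no remainder term, and the range of
$\alpha$ does not shrink as $m$ grows. Specifically, we prove that it holds
\begin{enumerate}
\item for $r\ge0$, when $\alpha\le0.19$ for one-sided tests and when
  $\alpha\le0.215$ for two-sided tests;
\item for $-1<r<0$ and one-sided tests, in an explicit range that includes
  $\alpha\le0.01$ for $r=-1/4$ and $\alpha\le10^{-4}$ for $r=-1/2$; and
\item for $-1<r<0$ and two-sided tests, when $\alpha$ is below a positive
  threshold depending only on $r$.
\end{enumerate}
For example, at level $0.05$ the worst-case critical value of Fisher's statistic
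is exactly $2m\log20\approx5.99\,m$. The bound for arbitrary dependence gives
about $7.99\,m$.

The first item follows from published Gaussian inequalities once a suitable
tangent bound is found. The other two concern sums of heavy-tailed variables
and need new arguments. We do not find the largest level at which the identity
holds. For Fisher's method we show that it lies between $0.19$ and $0.285$.

\subsection{Related Work}

Earlier results come from three areas: combination of dependent $p$-values,
Gaussian inequalities and risk aggregation.

For jointly normal statistics with known correlations, \citet{Brown1975} and
\citet{Kost2002} approximate the law of Fisher's statistic by a scaled
chi-squared law. These approximations carry no finite-sample guarantee. Under
arbitrary dependence, the factor $2$ for the arithmetic mean goes back to
\citet{Ruschendorf1982}. The general factor is due to \citet{VovkWang2020}, who
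credit the geometric case to Mattner. \citet{Wilson2020} and \citet{Chen2023}
compare these calibrations with those derived under particular dependence
structures. For the Cauchy combination, \citet{LiuXie2020} prove that the size
under Gaussian dependence is asymptotic to the nominal level as $\alpha\to0$,
when $m$ is fixed or grows under additional conditions. More recently,
\citet{Ramdas2026} compared capped sums of even convex functions of correlated
normals with their independent counterparts, \citet{Wei2026} proved a maximal
inequality for soft-thresholded Fisher statistics, and \citet{Zhang2026} studied
exact Simes inequalities for two-sided Gaussian tests. In the capped-sum
comparison, as in the inequality of \citet{Sidak1967}, independence is the
extreme case. In our problem the extreme case is perfect correlation.

On the probabilistic side, \citet{Kwapien1994} deduced from the inequality of
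\citet{Ehrhard1983} that the median of a convex function of a Gaussian vector is
at most its mean. \citet{Gozlan2017} used the same inequality to derive a sharp
tail bound from an exponential moment. Our Lemma~\ref{lem:orth} applies their
idea to a general convex moment, and inequality~\eqref{eq:exp} below is a
special case of their bound. For two-sided tests we rely on the theorem of
\citet{SzekelyBakirov2003} on Gaussian quadratic forms and on the
$S$-inequality of \citet{LO1999}.

Finally, our result can be read as subadditivity of a quantile. Value-at-risk is
known to be subadditive for linear portfolios of elliptical vectors
\citep{McNeil2015}. It is also subadditive far enough in the tail for a fixed
jointly regularly varying vector with tail index above one
\citep{Danielsson2013}. Corollary~\ref{cor:var} allows skewed and heavy-tailed
margins, at levels that are uniform over dimensions and Gaussian copulas.

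\subsection{Notation}

We write $x_+=\max(x,0)$. The letter $N$ denotes a standard normal variable,
with density $\phi$, distribution function $\Phi$ and tail $\bPhi=1-\Phi$. Its
cumulative hazard and hazard are
\[
\Lambda(y)=-\log\bPhi(y),\qquad h(y)=\Lambda'(y)=\phi(y)/\bPhi(y).
\]
The standard Gaussian measure on $\RR^d$ is $\gamma$, and $g$ is a random vector
with law $\gamma$. For a convex function $\chi$ on $\RR$, we let $\chi'$ be its
right derivative. Sums over $i$ and $j$ run from $1$ to $m$.

\subsection{Organization of the Paper}

Section~\ref{sec:background} sets up the model and states the results that we
quote. Section~\ref{sec:method} describes the method of proof.
Section~\ref{sec:one} treats one-sided tests and Section~\ref{sec:two} treats
two-sided tests. Section~\ref{sec:sharp} shows that restrictions on $r$ and
$\alpha$ are necessary and gives two applications. Section~\ref{sec:conclusion}
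lists the questions that remain. Four elementary lemmas are proved in
Appendix~\ref{sec:appendix}.

\section{Background}
\label{sec:background}

\subsection{Gaussian $p$-Values}

All results are proved under the following assumption.

\paragraph{\emph{Assumption G.}} The vector $Z=(Z_1,\dots,Z_m)$ is jointly
normal, and each $Z_i$ has mean zero and variance one. Its correlation matrix
$R=(\rho_{ij})$ is arbitrary and may be singular. The weights are nonrandom and
positive, and they sum to one.

\medskip
We may write $Z_i=\langle g,e_i\rangle$ for unit vectors $e_1,\dots,e_m\in\RR^d$
with $\langle e_i,e_j\rangle=\rho_{ij}$. In the \emph{one-sided} model
$p_i=\bPhi(Z_i)$ for all $i$. In the \emph{two-sided} model $p_i=2\bPhi(|Z_i|)$
for all $i$.

\subsection{Three Gaussian Inequalities}

\paragraph{\emph{Ehrhard's inequality} \citep{Ehrhard1983}.} Let
$A,B\subseteq\RR^d$ be convex, with $\gamma(A)\ge\Phi(a)$ and
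$\gamma(B)\ge\Phi(b)$ for real $a,b$. Then, for $\lambda\in[0,1]$,
\[
\gamma\big(\lambda A+(1-\lambda)B\big)\ge\Phi\big(\lambda a+(1-\lambda)b\big).
\]

\paragraph{\emph{The $S$-inequality} \citep{LO1999}.} Let $K\subseteq\RR^d$ be
closed, convex and symmetric about the origin, with $\gamma(K)=\PP(|N|\le a)$.
Then $\gamma(tK)\le\PP(|N|\le ta)$ for $0\le t\le1$.

\paragraph{\emph{Quadratic forms} \citep{SzekelyBakirov2003}.} Let $Q$ be a
nonnegative quadratic form in centered jointly normal variables, with
$\EE Q=1$. If $z>0$ and $2\bPhi(z)\le0.215$, then $\PP(Q\ge z^2)\le2\bPhi(z)$.

\subsection{The Normal Hazard Function}

We use the classical facts \citep{Gordon1941,Sampford1953}
\begin{equation}
\label{eq:hazard}
h'(y)=h(y)\{h(y)-y\}\in(0,1)\quad(y\in\RR),
\qquad
y<h(y)<y+1/y\quad(y>0).
\end{equation}
They yield two tangent bounds for $\Lambda$.

\begin{lemma}
\label{lem:tangent}
The function $h/\Lambda$ is nonincreasing, and $h(z)-z\le h(z)/\Lambda(z)$ for
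all $z$. Moreover, for all $y\in\RR$,
\begin{align}
\Lambda(y)&\le\Lambda(z)\exp\Big\{\frac{h(z)}{\Lambda(z)}(y-z)\Big\}
&&(z\in\RR),\label{eq:tan1}\\
\Lambda(|y|)&\le\Lambda(z)+\frac{h(z)}{2z}(y^2-z^2)
&&(z>0).\label{eq:tan2}
\end{align}
\end{lemma}

\section{Methodology}
\label{sec:method}

We describe the argument for one-sided tests. Let $\bPhi(z)=\alpha$. Since
$\PP(M_r\le\alpha)=\alpha$ when all the $Z_i$ coincide, no step may lose
anything in that case.

\paragraph{\emph{Step 1:}} Find a convex function $T$ of $Z$ such that
$M_r<\alpha$ implies $T>z$, and such that $T=y$ when every $Z_i$ equals $y$.

\paragraph{\emph{Step 2:}} Find a family of nondecreasing convex functions
$\chi$ for which
\begin{equation}
\label{eq:jensen}
\chi(T)\le\sum_iw_i\chi(Z_i).
\end{equation}
Taking expectations gives $\EE\chi(T)\le\EE\chi(N)$, whatever the matrix $R$.

\paragraph{\emph{Step 3:}} Select a member of the family that satisfies the
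orthogonality condition
\begin{equation}
\label{eq:orth}
\EE\big[\chi'(N)(N-z)\big]=0.
\end{equation}

The reason for Step 3 is the following. On the normal scale, the quantile
function of $T$ is convex, so it lies above a tangent line at $z$. We want to
bound the height of this line at $z$. Its slope depends on $R$ and is a nuisance
parameter. Condition~\eqref{eq:orth} removes the slope from the moment
inequality of Step 2.

\begin{lemma}
\label{lem:orth}
Let $T:\RR^d\to\RR$ be convex and let $z\in\RR$. Let $\chi:\RR\to[0,\infty)$ be
convex, nondecreasing and not constant, with $\EE\chi(N)<\infty$ and
$\EE[\chi'(N)(1+|N|)]<\infty$. If $\EE\chi(T(g))\le\EE\chi(N)$ and
\eqref{eq:orth} holds, then $\PP(T(g)>z)\le\bPhi(z)$.
\end{lemma}

\begin{proof}
Let $q(y)=\inf\{t:\PP(T\le t)\ge\Phi(y)\}$. This function is finite, $q(N)$ has
the law of $T$, and $q(y)\le t$ if and only if $\PP(T\le t)\ge\Phi(y)$. Since
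$T$ is convex,
\[
\lambda\{T\le t_1\}+(1-\lambda)\{T\le t_2\}
\subseteq\{T\le\lambda t_1+(1-\lambda)t_2\}.
\]
Ehrhard's inequality therefore shows that $q$ is convex. With $b=q'(z)$ we have
\[
q(y)-y\ge\{q(z)-z\}+(b-1)(y-z)\qquad(y\in\RR).
\]
As $\chi$ is convex and $\chi'\ge0$, it follows that
\[
\chi(q(N))-\chi(N)\ge\chi'(N)\{q(N)-N\}
\ge\{q(z)-z\}\chi'(N)+(b-1)\chi'(N)(N-z).
\]
Take expectations. The left side has nonpositive mean, and the last term has
mean zero by \eqref{eq:orth}. Since $\EE\chi'(N)>0$, we obtain $q(z)\le z$,
which is the claim.
\end{proof}

\section{Validity for One-Sided Tests}
\label{sec:one}

For $\theta\in(0,1)$ define
\[
\Delta_\theta(z)=z-\theta h(z)-\frac{h(z)}{\Lambda(z)},
\qquad
c_\theta=\min\bigg\{2,\sqrt{\frac{2}{\pi(1-\theta)}}\bigg\}.
\]
By \eqref{eq:hazard} and Lemma~\ref{lem:tangent}, $\Delta_\theta$ is continuous,
strictly increasing and unbounded above. Hence the condition
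\begin{equation}
\label{eq:cond}
\Delta_\theta(z)>c_\theta,\qquad\text{where }\bPhi(z)=\alpha,
\end{equation}
holds precisely for $\alpha$ in a nonempty open interval with left endpoint
zero.

\begin{theorem}
\label{thm:one}
Suppose that Assumption G holds and $p_i=\bPhi(Z_i)$. Then
$\PP(M_r\le\alpha)\le\alpha$ in each of the following cases:
\begin{enumerate}
\item[(a)] $r\ge0$ and $\alpha\le0.19$;
\item[(b)] $r=-\theta$ with $0<\theta<1$, and $\alpha$ satisfies
  \eqref{eq:cond}.
\end{enumerate}
\end{theorem}

By monotonicity, the conclusion also holds when the $Z_i$ have nonpositive
means. Table~\ref{tab:levels} evaluates condition~\eqref{eq:cond} at some common
levels.

\begin{table}[!h]
\centering
\begin{tabular}{ccccc}
\hline
$r=-\theta$ & $\alpha$ & $\Delta_\theta(z)$ & $c_\theta$ & $(1+r)^{1/r}$\\\hline
$-1/20$ & $0.05$ & $0.85$ & $0.82$ & $2.79$\\
$-1/4$ & $0.01$ & $1.08$ & $0.92$ & $3.16$\\
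$-1/2$ & $10^{-4}$ & $1.31$ & $1.13$ & $4.00$\\
$-3/5$ & $5\times10^{-8}$ & $1.70$ & $1.26$ & $4.61$\\\hline
\end{tabular}
\caption{Levels at and below which $M_r$ needs no correction for one-sided
Gaussian tests. The last column is the factor required under arbitrary
dependence.}
\label{tab:levels}
\end{table}

For $r<0$ the obvious choice $T=\bPhi^{\,-1}(M_r)$ need not be convex in $Z$. We
therefore bound $p_i^{-\theta}$ by a function with a log-convex derivative, and
define $T$ through a location equation.

\begin{lemma}
\label{lem:major}
Let $0<\theta<1$ and $z\in\RR$. Put $\sigma=\theta h(z)+h(z)/\Lambda(z)$ and
\[
\psi(x)=\int_0^x\exp\big(\sigma t+\theta t_+^2/2\big)\,dt .
\]
Then, for all $x\in\RR$ and $v\ge0$,
\begin{align}
\big\{\bPhi(z+x)/\bPhi(z)\big\}^{-\theta}-1&\le\theta h(z)\,\psi(x),
\label{eq:major}\\
\psi(x+v)&\ge\psi(v)+\psi'(v)\,\psi(x).
\label{eq:shift}
\end{align}
\end{lemma}

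\subsection{Proof of Theorem~\ref{thm:one}}

It is enough to prove $\PP(M_r<\alpha)\le\alpha$ for all $\alpha$ in an open
interval that contains the stated range. Indeed,
$\PP(M_r\le\alpha)\le\PP(M_r<\alpha')$ for $\alpha'>\alpha$, and we can let
$\alpha'$ decrease to $\alpha$. Throughout, $\bPhi(z)=\alpha$.

\paragraph{\emph{Part (a).}} For $z>0$, take $T=z^{-1}\log\sum_iw_ie^{zZ_i}$ and
$\chi(y)=e^{zy}$. Then $T$ is convex in $g$, \eqref{eq:jensen} holds with
equality, and $\EE[e^{zN}(N-z)]=0$. Lemma~\ref{lem:orth} gives
\begin{equation}
\label{eq:exp}
\PP\Big(\sum_iw_ie^{z(Z_i-z)}>1\Big)\le\bPhi(z)\qquad(z>0).
\end{equation}

Since $M_r\ge M_0$, we may take $r=0$. Let $\sigma_0=h(z)/\Lambda(z)$. The event
$M_0<\alpha$ is the event $\sum_iw_i\Lambda(Z_i)>\Lambda(z)$. By
\eqref{eq:tan1}, it implies $\sum_iw_ie^{\sigma_0(Z_i-z)}>1$. If
$\sigma_0\le z$, Jensen's inequality for the power $z/\sigma_0$ then gives
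$\sum_iw_ie^{z(Z_i-z)}>1$, and \eqref{eq:exp} applies.

At $z=0.87$ we have $0.1921<\bPhi(z)<0.1922$ and $\phi(z)<0.2733$. Thus
$h(z)<1.423$ and $z\Lambda(z)>1.434$, so $\sigma_0\le z$. Because $h/\Lambda$ is
nonincreasing, $\sigma_0\le z$ for every $z\ge0.87$. This covers all
$\alpha<0.192$.

\paragraph{\emph{Part (b), Step 1.}} Let $\sigma$ and $\psi$ be as in
Lemma~\ref{lem:major}. The function $\psi$ is convex and strictly increasing,
and $\psi(0)=0$. Hence there is a unique $T$ with
\begin{equation}
\label{eq:defT}
\sum_iw_i\psi(Z_i-T)=0 .
\end{equation}
The epigraph of $T$ is $\{(g,t):\sum_iw_i\psi(\langle g,e_i\rangle-t)\le0\}$,
so $T$ is a convex function of $g$. If $M_r<\alpha$, then
$\sum_iw_i(p_i/\alpha)^{-\theta}>1$. By \eqref{eq:major} this gives
$\sum_iw_i\psi(Z_i-z)>0$, that is, $T>z$.

\paragraph{\emph{Part (b), Step 2.}} For $u\ge0$ let
$\chi_u(y)=\{\psi(y-z+u)\}_+$. This function is nonnegative, convex,
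nondecreasing and not constant. Both $\chi_u$ and $\chi_u'$ are at most
$\exp\{\theta y^2/2+O(y)\}$ as $y\to\infty$. Since $\theta<1$, the
integrability conditions of Lemma~\ref{lem:orth} hold.

To verify \eqref{eq:jensen}, put $v=T-z+u$. If $v\le0$, then $\chi_u(T)=0$ and
there is nothing to prove. If $v>0$, apply \eqref{eq:shift} with $x=Z_i-T$ and
use \eqref{eq:defT}:
\[
\sum_iw_i\chi_u(Z_i)\ge\sum_iw_i\psi(Z_i-T+v)
\ge\psi(v)+\psi'(v)\sum_iw_i\psi(Z_i-T)=\chi_u(T).
\]

\paragraph{\emph{Part (b), Step 3.}} Write $\Delta=\Delta_\theta(z)=z-\sigma$.
The substitution $x=y-z+u$ gives
\[
J(u):=\EE\big[\chi_u'(N)(N-z)\big]
=\phi(z-u)\int_0^\infty(x-u)\,e^{-(\Delta-u)x-(1-\theta)x^2/2}\,dx .
\]
The function $J$ is continuous and $J(0)>0$. By \eqref{eq:cond}, at least one of
the following two cases occurs.

If $\Delta\ge\sqrt{2/\{\pi(1-\theta)\}}$, take $u=\Delta$. The weight in the
integral is then proportional to a half-normal density with mean
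$\sqrt{2/\{\pi(1-\theta)\}}\le u$. Hence $J(\Delta)\le0$.

If $\Delta\ge2$, take $u=1$. The weight is $e^{-x}k(x)$ with $k$ nonincreasing,
so
\[
\int_0^\infty(x-1)e^{-x}k(x)\,dx\le k(1)\int_0^\infty(x-1)e^{-x}\,dx=0 .
\]
Hence $J(1)\le0$.

In either case $J$ has a positive zero $u$. Lemma~\ref{lem:orth} with
$\chi=\chi_u$ yields $\PP(M_r<\alpha)\le\PP(T>z)\le\alpha$. \qed

\section{Extension to Two-Sided Tests}
\label{sec:two}

For two-sided tests with identical statistics, the acceptance region is a slab.
Ehrhard's inequality is not sharp for slabs, so Step 3 has to be replaced.

\begin{theorem}
\label{thm:two}
Suppose that Assumption G holds and $p_i=2\bPhi(|Z_i|)$.
\begin{enumerate}
\item[(a)] If $r\ge0$ and $\alpha\le0.215$, then $\PP(M_r\le\alpha)\le\alpha$.
\item[(b)] For every $r\in(-1,0)$ there is $\alpha_r>0$, depending only on $r$,
  such that $\PP(M_r\le\alpha)\le\alpha$ for all $\alpha\le\alpha_r$.
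\end{enumerate}
\end{theorem}

The proof of (b) measures the distance from perfect correlation by
\begin{equation}
\label{eq:delta}
\delta=1-\sum_{i,j}w_iw_j\rho_{ij}^2\in[0,1).
\end{equation}
Jensen's inequality is strict by an amount proportional to $\delta$. If the
size exceeded $\alpha$, the $S$-inequality would force this entire deficit to
come from values of the statistic above its critical value. We show that these
values can account only for a much smaller multiple of $\delta$.

The statistic is now an Orlicz norm. For $a>0$ and $x\in\RR^m$, let
\[
\|x\|_{(a)}=\inf\Big\{t>0:\sum_iw_i\exp(ax_i^2/t^2)\le e^a\Big\}.
\]

\begin{lemma}
\label{lem:orlicz}
The function $\|\cdot\|_{(a)}$ is a norm with the following properties.
\begin{enumerate}
\item[(i)] For $t>0$, we have $\|x\|_{(a)}>t$ if and only if
  $\sum_iw_i\exp(ax_i^2/t^2)>e^a$.
\item[(ii)] $\|x\|_{(a)}^2\ge\sum_iw_ix_i^2$, with equality when all $|x_i|$ are
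  equal.
\item[(iii)] If $\kappa>0$ and $\chi(y)=(e^{\kappa y^2/2}-e^a)_+$, then
  $\chi(\|x\|_{(a)})\le\sum_iw_i\chi(x_i)$.
\end{enumerate}
\end{lemma}

The next lemma quantifies the gap in Jensen's inequality.

\begin{lemma}
\label{lem:gap}
Suppose that Assumption G holds. Let $1<q\le2$, and let $\chi\ge0$ be an even
function with $\EE\chi(N)^q<\infty$. Then
\[
\EE\Big(\sum_iw_i\chi(Z_i)\Big)^q
\le\EE\chi(N)^q-(q-1)\,\delta\,\Var\big(\chi(N)^{q/2}\big).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:two}}

Let $2\bPhi(z)=\alpha$, so that $\log(\alpha/p_i)=\Lambda(|Z_i|)-\Lambda(z)$.

\paragraph{\emph{Part (a).}} If $M_r\le\alpha$, then $M_0\le\alpha$, that is,
$\sum_iw_i\Lambda(|Z_i|)\ge\Lambda(z)$. By \eqref{eq:tan2}, the quadratic form
$Q=\sum_iw_iZ_i^2$ is then at least $z^2$. Since $\EE Q=1$, the theorem of
Sz\'ekely and Bakirov gives the claim.

\paragraph{\emph{Part (b), setup.}} Let $\theta=-r$. Fix $\kappa\in(\theta,1)$
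and $q\in(1,2]$, depending only on $\theta$, such that $\eta:=1-q\kappa>0$.
Assume $z\ge\sqrt3$ and put
\[
a=\theta zh(z)/2,\qquad T=\|Z\|_{(a)},\qquad
\chi(y)=(e^{\kappa y^2/2}-e^a)_+,\qquad f=\chi^q .
\]
The function $f$ is even and continuously differentiable. It vanishes at zero,
is nondecreasing on $[0,\infty)$, and satisfies $\EE f(N)<\infty$. Define
\[
V(z)=\Var\big(f(N)^{1/2}\big),\qquad I(z)=\int_z^\infty f'(t)\,t\phi(t)\,dt .
\]
Neither quantity depends on $m$, $w$ or $R$.

If $M_r<\alpha$, then \eqref{eq:tan2} gives $\sum_iw_i\exp(aZ_i^2/z^2)>e^a$, and
so $T>z$ by Lemma~\ref{lem:orlicz}(i). We will show that
\begin{equation}
\label{eq:claim}
\PP(T>z)>\alpha\quad\Longrightarrow\quad(q-1)V(z)\le I(z),
\end{equation}
and that the inequality on the right fails for all large $z$.

\paragraph{\emph{Proof of \eqref{eq:claim}.}} Suppose that $\PP(T>z)>\alpha$. If
$\delta=0$, all $|Z_i|$ are almost surely equal. Then $T=|Z_1|$ by
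Lemma~\ref{lem:orlicz}(ii), and $\PP(T>z)=\alpha$. Hence $\delta>0$.
Lemma~\ref{lem:orlicz}(iii) and Lemma~\ref{lem:gap} give the upper bound
\begin{equation}
\label{eq:upper}
\EE f(T)\le\EE f(N)-(q-1)\,\delta\,V(z).
\end{equation}

For a lower bound we treat $t\le z$ and $t\ge z$ separately. The set
$K=\{g:T\le z\}$ is closed, convex and symmetric, and $\gamma(K)=\PP(|N|\le z')$
for some $z'<z$. Since $\{T\le t\}=(t/z)K$ for $t>0$, the $S$-inequality gives
\begin{equation}
\label{eq:left}
\PP(T>t)\ge\PP(|N|>tz'/z)\ge2\bPhi(t)\qquad(0<t\le z).
\end{equation}

Next, let $A=\sum_iw_ie_ie_i^\top$. This matrix is positive semidefinite, with
$\operatorname{tr}A=1$ and $\operatorname{tr}A^2=1-\delta$. Its largest
eigenvalue is therefore at least $1-\delta$. If $e$ is a corresponding unit
eigenvector, Lemma~\ref{lem:orlicz}(ii) shows that
$T^2\ge g^\top Ag\ge(1-\delta)\langle g,e\rangle^2$. The derivative of
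$s\mapsto2\bPhi(t/\sqrt s)$ is $ts^{-3/2}\phi(t/\sqrt s)$. When $t^2\ge3$, this
derivative is nondecreasing on $(0,1]$, and so is at most $t\phi(t)$ there.
Consequently,
\begin{equation}
\label{eq:right}
\PP(T>t)\ge2\bPhi\big(t/\sqrt{1-\delta}\big)\ge2\bPhi(t)-\delta\,t\phi(t)
\qquad(t\ge z).
\end{equation}

Inserting \eqref{eq:left} and \eqref{eq:right} in
$\EE f(T)=\int_0^\infty f'(t)\PP(T>t)\,dt$ gives
\[
\EE f(T)\ge\EE f(N)-\delta\,I(z).
\]
We compare this with \eqref{eq:upper} and divide by $\delta$ to obtain
\eqref{eq:claim}.

\paragraph{\emph{Comparison of $V$ and $I$.}} Let $z\to\infty$ with $\theta$,
$\kappa$ and $q$ fixed. For $t\ge0$ we have $f'(t)\le te^{q\kappa t^2/2}$, so
\[
I(z)\le\int_z^\infty t^2e^{-\eta t^2/2}\,dt=\exp\{-(\eta/2+o(1))z^2\}.
\]
The function $f$ vanishes on $[-b,b]$, where
$b^2=2a/\kappa=(\theta/\kappa)\,zh(z)$. By \eqref{eq:hazard},
$b^2/z^2\to\theta/\kappa$. The Cauchy--Schwarz inequality gives
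$(\EE f(N)^{1/2})^2\le2\bPhi(b)\,\EE f(N)$. Hence, for large $z$,
\[
V(z)\ge\tfrac12\EE f(N)\ge f(b+1)\,\bPhi(b+1)
\ge2^{-q}e^{q\kappa(b+1)^2/2}\,\bPhi(b+1)
=\exp\Big\{-\Big(\frac{\eta\theta}{2\kappa}+o(1)\Big)z^2\Big\}.
\]
Since $\theta<\kappa$, we conclude that $I(z)/V(z)\to0$.

By \eqref{eq:claim}, there is $z_0$ depending only on $\theta$ such that
$\PP(M_r<\alpha)\le\alpha$ for all $\alpha<2\bPhi(z_0)$. As in the proof of
Theorem~\ref{thm:one}, this gives $\PP(M_r\le\alpha)\le\alpha$ on the same open
interval. We take $\alpha_r=\bPhi(z_0)$. \qed

\section{Sharpness and Applications}
\label{sec:sharp}

Independent statistics show that restrictions on both $r$ and $\alpha$ are
needed.

\begin{proposition}
\label{prop:sharp}
The following hold in both the one-sided and the two-sided model.
\begin{enumerate}
\item[(a)] If $r\le-1$, then $s_r(\alpha)=1$ for every $\alpha\in(0,1)$.
\item[(b)] If $r>-1$, then $s_r(\alpha)=1$ for $\alpha>(1+r)^{-1/r}$, where the
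  bound is $1/e$ for $r=0$.
\item[(c)] $s_0(\alpha)>\alpha$ for $0.285\le\alpha<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $R$ to be the identity and the weights equal, so that the $p_i$ are
independent and uniform. As $m\to\infty$, the strong law of large numbers shows
that $M_r$ converges to $0$ when $r\le-1$ and to $(1+r)^{-1/r}$ when $r>-1$.
This proves (a) and (b). For (c), take $m=2$, which gives
$\PP(M_0\le\alpha)/\alpha=\alpha(1-2\log\alpha)$. The right side is concave in
$\alpha$, exceeds one at $\alpha=0.285$, and equals one at $\alpha=1$.
\end{proof}

By part (b), the admissible range of levels must shrink to zero as $r$ decreases
to $-1$. Since identical statistics give $\PP(M_r\le\alpha)=\alpha$ for all $m$
and $w$, Theorems~\ref{thm:one} and~\ref{thm:two} and
Proposition~\ref{prop:sharp} combine into the following classification.

\begin{corollary}
\label{cor:class}
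In either model, $s_r(\alpha)=\alpha$ for all sufficiently small $\alpha$ if and
only if $r>-1$. In the ranges of Theorems~\ref{thm:one} and~\ref{thm:two}, and
for each fixed $m$ and $w$, the largest $c$ such that $\PP(M_r\le c)\le\alpha$
for every $R$ is $c=\alpha$.
\end{corollary}

\paragraph{\emph{Simultaneous testing.}} Suppose that $Z\sim N(\mu,R)$ and that
we test the hypotheses $H_i:\mu_i=0$. For each nonempty
$S\subseteq\{1,\dots,m\}$, let $M_r(S)$ be a power mean of $(p_i)_{i\in S}$ with
prespecified weights. Reject $H_i$ if $M_r(S)\le\alpha$ for every $S$ that
contains $i$. A false rejection forces $M_r(S_0)\le\alpha$, where $S_0$ is the
set of true hypotheses. The subvector indexed by $S_0$ satisfies Assumption G.
In the ranges of Theorems~\ref{thm:one} and~\ref{thm:two}, this closed test
therefore has familywise error rate at most $\alpha$ for every $\mu$ and $R$.

\paragraph{\emph{Subadditivity of value-at-risk.}} For a random loss $L$, let
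$\VaR_\alpha(L)=\inf\{x:\PP(L>x)\le\alpha\}$. Consider losses $L_i=Q_i(p_i)$,
where $p_i=\bPhi(Z_i)$ and $Q_i:(0,1)\to\RR$ is continuous and nonincreasing.
These losses have a Gaussian copula, and $\VaR_\alpha(L_i)=Q_i(\alpha)$.

\begin{corollary}
\label{cor:var}
For every $m$ and $R$, the inequality
\[
\VaR_\alpha\Big(\sum_iL_i\Big)\le\sum_i\VaR_\alpha(L_i)
\]
holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\alpha\le0.19$, and each $Q_i(u)$ is a concave function of
  $-\log u$;
\item[(b)] $\theta\in(0,1)$ and $\alpha$ satisfy \eqref{eq:cond}, and each
  $Q_i(u)$ is a concave function of $u^{-\theta}$;
\item[(c)] $L_i=\exp(\mu_i+\sigma_iZ_i)$ with $0<\sigma_i\le z$, where
  $\bPhi(z)=\alpha$.
\end{enumerate}
The bound $\sigma_i\le z$ in (c) cannot be increased.
\end{corollary}

\begin{proof}
In the three cases let $\ell(u)$ be $-\log u$, $u^{-\theta}$ and
$\exp\{z\bPhi^{\,-1}(u)\}$, respectively. Each $Q_i$ is a nondecreasing concave
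function of $\ell$. Hence there are $c_i\ge0$ with
$Q_i(u)\le Q_i(\alpha)+c_i\{\ell(u)-\ell(\alpha)\}$ for all $u$. The event
$\sum_iL_i>\sum_iQ_i(\alpha)$ thus implies
$\sum_ic_i\{\ell(p_i)-\ell(\alpha)\}>0$. This is impossible if all $c_i$ vanish.
Otherwise, discard the indices with $c_i=0$ and take weights proportional to the
remaining $c_i$. The event then has probability at most $\alpha$, by
Theorem~\ref{thm:one} in cases (a) and (b) and by \eqref{eq:exp} in case (c).

For the last claim, let $\sigma>z>0$ and $\rho=z/\sigma$. Take
$Z_i=\rho N_0+\sqrt{1-\rho^2}N_i$ with independent standard normal
$N_0,N_1,\dots$, and $L_i=e^{\sigma Z_i}/m$. As $m\to\infty$, the sum converges
almost surely to $\exp\{zN_0+(\sigma^2-z^2)/2\}$. Its value-at-risk therefore
converges to $\exp\{(\sigma^2+z^2)/2\}$, which exceeds
$\sum_i\VaR_\alpha(L_i)=e^{\sigma z}$.
\end{proof}

Case (a) covers continuous margins with increasing failure rate, and so all
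margins with log-concave densities. Case (b) covers Pareto margins with tail
indices at least $1/\theta$. In each case the margins may differ from one
coordinate to another.

\section{Conclusion}
\label{sec:conclusion}

For jointly normal test statistics and small enough levels, perfect correlation
is least favorable for every power mean of order $r>-1$. The correction factors
that arbitrary dependence requires, including the factor $e$ for Fisher's
method, can then be dropped, however many tests are combined. This is false for
every $r\le-1$.

Several questions are left open. We have not found the largest admissible level
for any $r$. Our threshold for two-sided tests with $r<0$ comes from an
asymptotic comparison of two one-dimensional integrals, and we do not claim that
it reaches conventional levels. The proofs use exact normality, so they do not
cover Studentized statistics. They also do not cover families that mix one-sided
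and two-sided tests.

\appendix

\section{Technical Proofs}
\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
By \eqref{eq:hazard}, $h(y)-y>0$ for all $y$. Let $D=h/(h-y)-\Lambda$. Both
terms tend to zero as $y\to-\infty$. Using $h'=h(h-y)$, we find
\[
D'=\frac{h'(h-y)+h(1-h')}{(h-y)^2}-h=\frac{h(1-h')}{(h-y)^2}>0 .
\]
Hence $D>0$, that is, $h-y<h/\Lambda$. It follows that
$(h/\Lambda)'=(h/\Lambda)(h-y-h/\Lambda)<0$. Thus $\log\Lambda$ is concave, and
\eqref{eq:tan1} is its tangent bound at $z$.

For $y>0$ we have $(h/y)'=h\{y(h-y)-1\}/y^2<0$, again by \eqref{eq:hazard}. The
derivative of $s\mapsto\Lambda(\sqrt s)$ is $h(\sqrt s)/(2\sqrt s)$, so this
function is concave on $[0,\infty)$. Inequality~\eqref{eq:tan2} is its tangent
bound at $s=z^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:major}]
Write $h_0=h(z)$, $\sigma_0=h_0/\Lambda(z)$ and $G(x)=\Lambda(z+x)-\Lambda(z)$.
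Then $\sigma=\theta h_0+\sigma_0$, and the left side of \eqref{eq:major} is
$e^{\theta G(x)}-1$.

Let $x\ge0$. Since $h'<1$, we have $G(x)\le h_0x+x^2/2$. For $y\ge z$,
Lemma~\ref{lem:tangent} gives $(\log h)'(y)=h(y)-y\le h_0-z\le\sigma_0$. Hence
$h(z+x)\le h_0e^{\sigma_0x}$, and
\[
\frac{d}{dx}e^{\theta G(x)}=\theta h(z+x)e^{\theta G(x)}
\le\theta h_0\,e^{\sigma x+\theta x^2/2}=\theta h_0\psi'(x).
\]
Integration from $0$ to $x$ gives \eqref{eq:major}.

Let $x\le0$. By \eqref{eq:tan1}, $G(x)\le H(x):=\Lambda(z)(e^{\sigma_0x}-1)$.
Also $H'(t)=h_0e^{\sigma_0t}$ and $H(t)\ge h_0t$ for all $t$. Therefore
\[
1-e^{\theta G(x)}\ge1-e^{\theta H(x)}
=\int_x^0\theta h_0\,e^{\sigma_0t+\theta H(t)}\,dt
\ge\theta h_0\int_x^0e^{\sigma t}\,dt=-\theta h_0\psi(x),
\]
which is \eqref{eq:major}.

Finally, $\log\psi'$ is convex and $\psi'(0)=1$. For $v\ge0$, the ratio
$\psi'(x+v)/\psi'(x)$ is thus nondecreasing in $x$ and equals $\psi'(v)$ at
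$x=0$. So $x\mapsto\psi(x+v)-\psi'(v)\psi(x)$ is nonincreasing for $x\le0$ and
nondecreasing for $x\ge0$. Its value at zero is $\psi(v)$, which proves
\eqref{eq:shift}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:orlicz}]
The set $\{x:\sum_iw_i\exp(ax_i^2)\le e^a\}$ is compact, convex and symmetric,
and contains the origin in its interior. Its gauge is $\|\cdot\|_{(a)}$, which
is therefore a norm. The three claims are trivial for $x=0$, so let $x\ne0$ and
$\tau=\|x\|_{(a)}$.

The function $t\mapsto\sum_iw_i\exp(ax_i^2/t^2)$ is continuous and decreases
strictly from $\infty$ to $1$. This gives (i), together with
\[
\sum_iw_i\exp(ax_i^2/\tau^2)=e^a .
\]
Jensen's inequality for the exponential, applied to this identity, gives (ii).

For (iii), let $\beta=\kappa\tau^2/(2a)$. If $\beta\le1$, then $\chi(\tau)=0$.
If $\beta>1$, Jensen's inequality for the power $\beta$ gives
\[
\sum_iw_ie^{\kappa x_i^2/2}
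=\sum_iw_i\big\{\exp(ax_i^2/\tau^2)\big\}^\beta
\ge e^{a\beta}=e^{\kappa\tau^2/2}.
\]
Hence $\sum_iw_i\chi(x_i)\ge e^{\kappa\tau^2/2}-e^a=\chi(\tau)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Let $Y_i=\chi(Z_i)^{q/2}$, and let $\|\cdot\|_s$ denote the $L^s$ norm with
respect to the weights $w$. Since $q/2=(q-1)+(2-q)/2$, H\"older's inequality
gives $\|Y\|_{2/q}\le\|Y\|_1^{q-1}\|Y\|_2^{2-q}$. We square this and apply the
weighted inequality of arithmetic and geometric means:
\begin{equation}
\label{eq:holder}
\Big(\sum_iw_i\chi(Z_i)\Big)^q=\|Y\|_{2/q}^2
\le(q-1)\Big(\sum_iw_iY_i\Big)^2+(2-q)\sum_iw_iY_i^2 .
\end{equation}
The function $\chi^{q/2}$ is even and square integrable under the normal law.
Its expansion in normalized Hermite polynomials thus has only even degrees, with
coefficients $c_0,c_2,c_4,\dots$. With
$V=\Var(\chi(N)^{q/2})=\sum_{k\ge1}c_{2k}^2$, Mehler's formula gives
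\[
\EE Y_iY_j=\sum_{k\ge0}c_{2k}^2\rho_{ij}^{2k}
\le c_0^2+\rho_{ij}^2V=\EE\chi(N)^q-(1-\rho_{ij}^2)V .
\]
By \eqref{eq:delta}, $\EE(\sum_iw_iY_i)^2\le\EE\chi(N)^q-\delta V$. Taking
expectations in \eqref{eq:holder} proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Brown(1975)]{Brown1975}
M.~B. Brown. A method for combining non-independent, one-sided tests of
significance. \emph{Biometrics}, 31:987--992, 1975.

\bibitem[Chen et~al.(2023)]{Chen2023}
Y.~Chen, P.~Liu, K.~S. Tan, and R.~Wang. Trade-off between validity and
efficiency of merging $p$-values under arbitrary dependence. \emph{Statistica
Sinica}, 33:851--872, 2023.

\bibitem[Dan{\'i}elsson et~al.(2013)]{Danielsson2013}
J.~Dan{\'i}elsson, B.~N. Jorgensen, G.~Samorodnitsky, M.~Sarma, and C.~G.
de~Vries. Fat tails, VaR and subadditivity. \emph{Journal of Econometrics},
172:283--291, 2013.

\bibitem[Ehrhard(1983)]{Ehrhard1983}
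A.~Ehrhard. Sym\'etrisation dans l'espace de Gauss. \emph{Mathematica
Scandinavica}, 53:281--301, 1983.

\bibitem[Fisher(1932)]{Fisher1932}
R.~A. Fisher. \emph{Statistical Methods for Research Workers}. Oliver and Boyd,
4th edition, 1932.

\bibitem[Gordon(1941)]{Gordon1941}
R.~D. Gordon. Values of Mills' ratio of area to bounding ordinate and of the
normal probability integral for large values of the argument. \emph{Annals of
Mathematical Statistics}, 12:364--366, 1941.

\bibitem[Gozlan et~al.(2017)]{Gozlan2017}
N.~Gozlan, M.~Madiman, C.~Roberto, and P.-M. Samson. Deviation inequalities for
convex functions motivated by the Talagrand conjecture. \emph{Zapiski Nauchnykh
Seminarov POMI}, 457:168--182, 2017.

\bibitem[Kost and McDermott(2002)]{Kost2002}
J.~T. Kost and M.~P. McDermott. Combining dependent $p$-values.
\emph{Statistics \& Probability Letters}, 60:183--190, 2002.

\bibitem[Kwapie{\'n}(1994)]{Kwapien1994}
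S.~Kwapie{\'n}. A remark on the median and the expectation of convex functions
of Gaussian vectors. In \emph{Probability in Banach Spaces, 9}, pages 271--272.
Birkh\"auser, 1994.

\bibitem[Lata{\l}a and Oleszkiewicz(1999)]{LO1999}
R.~Lata{\l}a and K.~Oleszkiewicz. Gaussian measures of dilatations of convex
symmetric sets. \emph{Annals of Probability}, 27:1922--1938, 1999.

\bibitem[Liu and Xie(2020)]{LiuXie2020}
Y.~Liu and J.~Xie. Cauchy combination test: a powerful test with analytic
$p$-value calculation under arbitrary dependency structures. \emph{Journal of
the American Statistical Association}, 115:393--402, 2020.

\bibitem[McNeil et~al.(2015)]{McNeil2015}
A.~J. McNeil, R.~Frey, and P.~Embrechts. \emph{Quantitative Risk Management}.
Princeton University Press, revised edition, 2015.

\bibitem[Ramdas(2026)]{Ramdas2026}
A.~Ramdas. Anchored multiple testing: a transparent use of e-closure to improve
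FDR procedures. arXiv:2610.11279, 2026.

\bibitem[R{\"u}schendorf(1982)]{Ruschendorf1982}
L.~R{\"u}schendorf. Random variables with maximum sums. \emph{Advances in
Applied Probability}, 14:623--632, 1982.

\bibitem[Sampford(1953)]{Sampford1953}
M.~R. Sampford. Some inequalities on Mill's ratio and related functions.
\emph{Annals of Mathematical Statistics}, 24:130--132, 1953.

\bibitem[{\v S}id{\'a}k(1967)]{Sidak1967}
Z.~{\v S}id{\'a}k. Rectangular confidence regions for the means of multivariate
normal distributions. \emph{Journal of the American Statistical Association},
62:626--633, 1967.

\bibitem[Sz{\'e}kely and Bakirov(2003)]{SzekelyBakirov2003}
G.~J. Sz{\'e}kely and N.~K. Bakirov. Extremal probabilities for Gaussian
quadratic forms. \emph{Probability Theory and Related Fields}, 126:184--202,
2003.

\bibitem[Vovk and Wang(2020)]{VovkWang2020}
V.~Vovk and R.~Wang. Combining $p$-values via averaging. \emph{Biometrika},
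107:791--808, 2020.

\bibitem[Wei(2026)]{Wei2026}
Z.~Wei. Uniform FDR consistency of the Benjamini--Hochberg procedure under
Gaussian dependence. arXiv:2611.40273, 2026.

\bibitem[Wilson(2019)]{Wilson2019}
D.~J. Wilson. The harmonic mean $p$-value for combining dependent tests.
\emph{Proceedings of the National Academy of Sciences}, 116:1195--1200, 2019.

\bibitem[Wilson(2020)]{Wilson2020}
D.~J. Wilson. Generalized mean $p$-values for combining dependent tests:
comparison of generalized central limit theorem and robust risk analysis.
\emph{Wellcome Open Research}, 5:55, 2020.

\bibitem[Zhang(2026)]{Zhang2026}
X.~Zhang. Exact Simes inequalities for two-sided Gaussian tests.
arXiv:2611.02513, 2026.

\end{thebibliography}

\end{document}
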